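\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{q_{\mathrm{d}}}
\newcommand{\qo}{q_{\mathrm{o}}}

\begin{document}

\title[A short proof of differentiable normal linearization]
{A short proof of differentiable normal linearization for partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lu, Xia, Zhang and Zhang proved that, near a partially hyperbolic fixed point, a $C^{1,\alpha}$
diffeomorphism is conjugate to its Takens normal form by a homeomorphism which is differentiable
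along the center manifold, with a remainder of order $1+\beta$. No non-resonance condition is
required. We give a short and self-contained proof of this theorem, with an explicit $\beta$.
The spectral components of an orbit of the normal form are added one at a time, and after each
addition a shadowing lemma with a suitable exponential weight restores a true orbit. The only
tools are the contraction principle and invariance of domain. Invariant foliations, Whitney's
extension theorem and earlier linearization theorems are not used.
\end{abstract}

\maketitle

\section{Introduction}

The linearization problem asks how regular a change of coordinates can be if it removes the
nonlinear terms of a diffeomorphism $F$ near a fixed point. At a hyperbolic fixed point, Grobman
(\cite{Gro}) and Hartman (\cite{Har1}) showed that a homeomorphism always does this, and Sternberg
(\cite{Ste}) obtained a smooth conjugacy when the eigenvalues have no resonances. In the presence
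of a center direction, one can only hope to linearize the normal directions. The topological
result of this kind is due to Pugh and Shub (\cite{PS}); see Tang (\cite{Tang}) for a recent
H\"older version on vector bundles. The smooth result, again under non-resonance conditions, is due
to Takens (\cite{Tak}).

With resonances, a $C^1$ linearization may fail to exist (\cite{Har2}), but one can still ask for
differentiability at the fixed point. This question goes back to van Strien (\cite{vS}), whose
argument was later found to have a gap. It was answered by Guysinsky, Hasselblatt and Rayskin
(\cite{GHR}) for $C^\infty$ maps, and by Zhang, Lu and Zhang (\cite{ZLZ}) for $C^{1,\alpha}$ maps,
with a conjugacy of the form $x+O(\|x\|^{1+\beta})$. A nonautonomous version is given in
\cite{DZZ}. Recently Lu, Xia, Zhang and Zhang (\cite{LXZZ}) settled the partially hyperbolic case:
\begin{itemize}
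\item A $C^{1,\alpha}$ diffeomorphism is locally conjugate to its Takens normal form by a
homeomorphism which is differentiable at each point of the center manifold, and the derivative
varies continuously along that manifold.
\end{itemize}
Their proof straightens the center-stable and center-unstable manifolds and two invariant
foliations. It then reduces a cocycle over the center-stable manifold, realizes the reduction by
Whitney's extension theorem, and lifts the system to a Banach space of sections in order to apply
\cite{ZLZ}. We know of no other proof.

In this paper we prove the same theorem by a direct construction. An orbit of the normal form
consists of a center orbit and of one linear solution for each modulus of the hyperbolic
eigenvalues. Starting from the center orbit, we add the stable linear solutions one at a time,
slowest first. Each addition gives a pseudo-orbit, and we shadow it by a true orbit, requiring the
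correction to decay \emph{slightly faster than the solution just added}. We treat the unstable
solutions in the same way, and one more shadowing joins the two resulting orbits. Every correction
has size $O(\|x_{su}\|^{1+\beta})$, where $x_{su}$ is the normal component of the initial point,
and this gives the differentiability. No correction can cancel the solution just added, and this
gives the injectivity. The hyperbolic theorem in $\R^d$ is obtained as a special case.

The ingredients are classical. The shadowing lemma is proved as by Meyer and Sell (\cite{MS}) and
Palmer (\cite{Pal}). Exponential weights appear in Irwin's proof of the pseudo-stable manifold
theorem (\cite{Irw}), and weighted shadowing is treated in \cite{Pil,Dra}. Building conjugacies by
shadowing goes back to Anosov and Bowen, and Backes and Dragi\v{c}evi\'c (\cite{BD}) derived a
Grobman--Hartman theorem in this way. Spectral blocks are treated one after another in
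\cite{Har2,ZLZ}. Our last shadowing is an analytic form of the intersection of invariant leaves
used for decoupling in \cite{KP,ZLZ}. As in \cite{LXZZ}, we compare $Df$ with its values along a
center orbit. Our contribution is the choice of pseudo-orbits and weights, which lets one lemma do
all the nonlinear work.

Section \ref{sec-main} states the theorem and two standard lemmas. The orbits are constructed in
Section \ref{sec-orb}, and the theorem is deduced in Section \ref{sec-proof}. The two lemmas are
proved in Section \ref{sec-lem}.

\section{Main result and preliminaries}\label{sec-main}

\subsection{Main result}
Let $\alpha\in(0,1]$ and let
\[
F(x)=Ax+f(x),\qquad A\in GL(d,\R),\quad f(0)=0,\quad Df(0)=0,
\]
be of class $C^{1,\alpha}$ near $0\in\R^d$. Grouping the eigenvalues of $A$ by modulus, we write
\[
\R^d=X_{-k}\oplus\cdots\oplus X_0\oplus\cdots\oplus X_p,\qquad
A=\mathrm{diag}(A_{-k},\dots,A_0,\dots,A_p),
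\]
where the eigenvalues of $A_j$ have modulus $e^{\mu_j}$ and
\[
\mu_{-k}<\cdots<\mu_{-1}<\mu_0=0<\mu_1<\cdots<\mu_p .
\]
We assume $k+p\ge1$ and allow $X_0=\{0\}$. Put $X_c:=X_0$, $X_s:=\bigoplus_{j<0}X_j$,
$X_u:=\bigoplus_{j>0}X_j$ and $X_{su}:=X_s\oplus X_u$. For $*\in\{j,c,s,u,su\}$, let $\pi_*$ be the
projection onto $X_*$, and let $x_*:=\pi_*x$ and $A_*:=A|_{X_*}$.

The theorem of \cite{LXZZ} is stated in coordinates in which $X_c$ is a center manifold, that is,
\begin{equation}\label{inv}
f(x_c)\in X_c\quad\text{for all $x_c\in X_c$ near $0$.}
\end{equation}
We work in the same coordinates. They always exist, since the center manifold theorem (see e.g.\
\cite{Gal,HPS}) gives a locally invariant $C^{1,\alpha}$ graph tangent to $X_c$, which a
$C^{1,\alpha}$ shear maps into $X_c$. Define
\begin{equation}\label{const}
\eps:=\frac{\alpha}{4}\min_{i\ne j}|\mu_i-\mu_j|,\qquad
\beta:=\frac{\eps}{\max_j|\mu_j|+2\eps}\in\Big(0,\frac{\alpha}{4}\Big).
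\end{equation}

\begin{theorem}\label{thm}
Let $F$ be as above and satisfy \eqref{inv}. Then there is a homeomorphism $\cH$ from a
neighborhood $U$ of $0$ onto a neighborhood of $0$ such that $F\circ\cH=\cH\circ N$ on
$U\cap N^{-1}(U)$, where $N$ is a Takens normal form
\begin{equation}\label{takens}
N(x_s,x_c,x_u)=\big(A_s(x_c)x_s,\ A_cx_c+f_c(x_c),\ A_u(x_c)x_u\big).
\end{equation}
Here $f_c:X_c\to X_c$ is $C^{1,\alpha}$ and agrees with $f$ near $0$, and for $*=s,u$ the operator
$A_*(x_c)\in GL(X_*)$ is $\alpha$-H\"older in $x_c$ with $A_*(0)=A_*$. Moreover, there are a constant
$C$ and an $\alpha$-H\"older map $\Delta:X_c\to GL(d,\R)$ with $\Delta(0)=id$ such that, for every
$\tilde x_c\in U\cap X_c$, we have $\cH^{\pm1}(\tilde x_c)=\tilde x_c$ and
\begin{equation}\label{expansion}
\big\|\cH^{\pm1}(x)-\tilde x_c-\Delta(\tilde x_c)^{\pm1}(x-\tilde x_c)\big\|
\le C\|x-\tilde x_c\|^{1+\beta}
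\end{equation}
for all $x$ in the domain of $\cH^{\pm1}$.
\end{theorem}

\begin{remark}
{\rm This contains \cite[Theorem 2]{LXZZ}. The exponent $\alpha$ is never decreased in our proof,
and the operators $A_s(x_c)$ and $A_u(x_c)$ that we obtain preserve every $X_j$. For $X_c=\{0\}$
the theorem gives $\cH^{\pm1}(x)=x+O(\|x\|^{1+\beta})$, the finite-dimensional case of
\cite[Theorem 7.1]{ZLZ}.}
\end{remark}

\subsection{Some lemmas}
Using the real Jordan form, choose on each $X_j$ a norm such that
\begin{equation}\label{norm}
\|A_j^{\pm1}\|<e^{\pm\mu_j+\eps},
\end{equation}
and put $\|x\|:=\max_j\|x_j\|$. For an operator-valued map $q$, let $|q|_\alpha$ be the sum of
$\sup\|q\|$ and the $\alpha$-H\"older constant of $q$.

Let $\chi$ be a smooth function with compact support which equals $1$ on the unit ball, and let
$f_\tau(x):=\chi(x)\tau^{-1}f(\tau x)$ for small $\tau>0$. Then $|Df_\tau|_\alpha=O(\tau^\alpha)$. On
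the unit ball, $A+f_\tau$ is $F$ in dilated coordinates, and the statement of Theorem \ref{thm} is
unaffected by a dilation. We may therefore assume that $f$ is defined on $\R^d$ and
\[
f(X_c)\subset X_c,\qquad |Df|_\alpha\le\delta,
\]
where $\delta\in(0,1/2]$ is as small as we need. For small $\delta$, the map $F$ is a diffeomorphism
of $\R^d$, and $g:=F|_{X_c}$ is a diffeomorphism of $X_c$ with
\begin{equation}\label{lipg}
\mathrm{Lip}(g^{\pm1})\le e^{\eps}.
\end{equation}
Considering the cases $\|v\|\le1$ and $\|v\|>1$ separately, we also get
\begin{equation}\label{holder}
\|Df(y+v)-Df(y)\|\le\min\{\|v\|^\alpha,\|v\|^\beta\},\qquad\forall y,v\in\R^d.
\end{equation}

The first lemma is the usual persistence of the spectral splitting (cf.\ \cite{HPS}), applied to
the linear cocycle $DF$ over $g$.

\begin{lemma}\label{lem-cocycle}
If $\delta$ is small, there are $\alpha$-H\"older maps $\Delta:X_c\to GL(d,\R)$ and
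$A_j(\cdot):X_c\to GL(X_j)$, $j\ne0$, with $\Delta(0)=id$ and $A_j(0)=A_j$, such that for all
$\xi\in X_c$
\begin{gather}
DF(\xi)\Delta(\xi)v=\Delta(g(\xi))A_j(\xi)v,\qquad\forall v\in X_j,\label{cocycle}\\
\Delta(\xi)|_{X_c}=id,\qquad\|\Delta(\xi)-id\|\le\tfrac12,\qquad
\|A_j(\xi)^{\pm1}\|\le e^{\pm\mu_j+\eps}.\label{cocycle-bd}
\end{gather}
\end{lemma}

This lemma provides the normal form
\[
N(x):=g(x_c)+\sum_{j\ne0}A_j(x_c)x_j,
\]
which is a homeomorphism of $\R^d$ of the form \eqref{takens}.

The second lemma is a shadowing lemma. All sequences are indexed by $n\in\mathbb{Z}$ and take values
in $\R^d$. The \emph{defect} of a sequence $y$ is the sequence $E(y)$ given by
$E(y)_n:=F(y_n)-y_{n+1}$, and $y$ is an \emph{orbit} if $E(y)=0$. We use the weights
\[
r_j:=\mu_j+2\eps\quad(j\ge0),\qquad r_j:=\mu_j-2\eps\quad(j<0).
\]
By \eqref{const}, $|r_j-\mu_i|\ge2\eps$ for all $i$ and $j$. Let $Y_j$ be the Banach space of
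sequences $w$ with
\[
\|w\|_j:=\sup_{n\in\mathbb{Z}}e^{-r_jn}\|w_n\|<\infty.
\]

\begin{lemma}\label{lem-shadow}
If $\delta$ is small, the following statements hold for $-k\le j\le p$.
\begin{itemize}
\item[(a)] For each sequence $y$ with $E(y)\in Y_j$ there is a unique orbit $S_j(y)$ such that
$S_j(y)-y\in Y_j$. It satisfies $\|S_j(y)-y\|_j\le C\|E(y)\|_j$, with $C$ independent of $y$.
\item[(b)] Two orbits whose difference belongs to $Y_j$ are equal.
\item[(c)] $S_j$ commutes with the shift $(y_n)\mapsto(y_{n+1})$. On any set of sequences where
$\|E(y)\|_j$ is bounded, $S_j$ is continuous with respect to termwise convergence.
\end{itemize}
\end{lemma}

We now fix $\delta$ so that both lemmas apply. In the next two sections, $C$ denotes constants which
may change from line to line but do not depend on $x$, $\tilde x_c$ or $n$.

\section{Construction of orbits}\label{sec-orb}

Let $T:=\{x\in\R^d:\|x_{su}\|<1\}$. Given $x\in T$, put $t:=\|x_{su}\|$ and
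\[
c_n:=g^n(x_c),\qquad u^j_n:=\Delta(c_n)\pi_jN^n(x)\quad(j\ne0).
\]
The sequence $u^j$ depends only on $x_c$ and $x_j$, and it is linear in $x_j$. By Lemma
\ref{lem-cocycle},
\begin{equation}\label{u}
u^j_{n+1}=DF(c_n)u^j_n,\qquad
\tfrac12\|x_j\|e^{\mu_jn-\eps|n|}\le\|u^j_n\|\le2\|x_j\|e^{\mu_jn+\eps|n|}.
\end{equation}
For $j\ne0$, let $j':=j-\operatorname{sgn}j$ be the neighbor of $j$ which is closer to $0$. We define
orbits by
\begin{equation}\label{def}
\begin{gathered}
z^0:=c,\qquad z^j:=S_j(z^{j'}+u^j)\quad(j\ne0),\\
z^s:=z^{-k},\qquad z^u:=z^p,\qquad z:=S_0(z^s+z^u-c).
\end{gathered}
\end{equation}
The conjugacy will send $x$ to the term of $z$ at time $0$. Denote the corrections made in
\eqref{def} by $w^j:=z^j-z^{j'}-u^j$ for $j\ne0$, and $w^0:=z-(z^s+z^u-c)$. Then
\begin{equation}\label{sum}
z^s=c+\sum_{j<0}(u^j+w^j),\qquad z^u=c+\sum_{j>0}(u^j+w^j),\qquad z=z^s+z^u-c+w^0.
\end{equation}

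\begin{proposition}\label{prop}
For every $x\in T$ the orbits \eqref{def} are well defined, and each of their terms depends
continuously on $x$. They satisfy
\begin{gather}
\|w^j\|_j\le Ct^{1+\beta},\qquad -k\le j\le p,\label{w}\\
\|z^s_n-c_n\|+\|z^u_{-n}-c_{-n}\|\le Cte^{-3\eps n},\qquad\forall n\ge0.\label{decay}
\end{gather}
\end{proposition}

\begin{proof}
Put $\omega(m):=e^{\eps m/\beta}$ for $m\ge0$ and $\omega(m):=e^{3\eps m/\alpha}$ for $m\le0$. Use
\eqref{holder} with the exponent $\beta$ when $m\ge0$, and with the exponent $\alpha$ when $m\le0$.
Since $t^\alpha\le t^\beta$, we obtain, for every $y\in\R^d$,
\begin{equation}\label{key}
\|v\|\le Ct\,\omega(m)\quad\Longrightarrow\quad
\|Df(y+v)-Df(y)\|\le Ct^\beta e^{2\eps m-\eps|m|}.
\end{equation}

\emph{Step 1. The orbits $z^j$.}
Fix a sign $\sigma=\pm1$ and put $m:=\sigma n$. If $\operatorname{sgn}j=\sigma$, then
$\mu_jn=|\mu_j|m$ and $r_jn=\mu_jn+2\eps m$. By \eqref{const} we have
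$3\eps/\alpha\le|\mu_j|-\eps$ and $|\mu_j|+2\eps\le\eps/\beta$. Hence
\begin{equation}\label{env}
\|u^j_n\|\le2t\,\omega(m),\qquad e^{r_jn}\le\omega(m).
\end{equation}
We show by induction on $j=0,\sigma,2\sigma,\dots$ that $z^j$ is defined and
\begin{equation}\label{ind}
\|z^j_n-c_n\|\le Ct\,\omega(m),\qquad\forall n\in\mathbb{Z}.
\end{equation}
This is trivial for $j=0$. Suppose that it holds for $j'$. As $z^{j'}$ is an orbit, \eqref{u} gives
\begin{align*}
E(z^{j'}+u^j)_n&=F(z^{j'}_n+u^j_n)-F(z^{j'}_n)-DF(c_n)u^j_n\\
&=\int_0^1\big[Df(z^{j'}_n+\theta u^j_n)-Df(c_n)\big]u^j_n\,d\theta .
\end{align*}
The two arguments of $Df$ differ by at most $Ct\,\omega(m)$, by \eqref{env} and the induction
hypothesis. Therefore \eqref{key} and \eqref{u} yield
\[
\|E(z^{j'}+u^j)_n\|\le Ct^\beta e^{2\eps m-\eps|n|}\cdot te^{\mu_jn+\eps|n|}
=Ct^{1+\beta}e^{r_jn}.
\]
By Lemma \ref{lem-shadow}(a), $z^j$ is defined and $w^j$ satisfies \eqref{w}. Since
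$z^j=z^{j'}+u^j+w^j$ and $t<1$, \eqref{env} gives \eqref{ind} for $j$. This completes the induction.
The cases $j=-k$ and $j=p$ of \eqref{ind} imply \eqref{decay}.

\emph{Step 2. The orbit $z$.}
Put $a:=z^s-c$ and $b:=z^u-c$. As $c$, $z^s$ and $z^u$ are orbits,
\begin{align*}
E(z^s+z^u-c)_n&=F(c_n+a_n+b_n)-F(c_n+a_n)-F(c_n+b_n)+F(c_n)\\
&=\int_0^1\big[Df(c_n+\theta a_n+b_n)-Df(c_n+\theta a_n)\big]a_n\,d\theta .
\end{align*}
For $n\ge0$ we have $\|b_n\|\le Ct\,\omega(n)$ by \eqref{ind}, so \eqref{key} and \eqref{decay}
bound the integral by $Ct^\beta e^{\eps n}\cdot te^{-3\eps n}$. The defect is symmetric in $a$ and
$b$, and for $n\le0$ we exchange their roles. Thus, for all $n$,
\[
\|E(z^s+z^u-c)_n\|\le Ct^{1+\beta}e^{-2\eps|n|}\le Ct^{1+\beta}e^{r_0n}.
\]
By Lemma \ref{lem-shadow}(a), $z$ is defined and $w^0$ satisfies \eqref{w}.

Finally, $c_n$ and $u^j_n$ are continuous in $x$, and the above bounds on the defects are uniform on
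$T$. Continuity follows by applying Lemma \ref{lem-shadow}(c) at each stage of \eqref{def}.
\end{proof}

\section{Proof of main result}\label{sec-proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm}}]
Define $\cH:T\to\R^d$ by $\cH(x):=z_0$, the term at time $0$ of the orbit $z$ in \eqref{def}. It is
continuous by Proposition \ref{prop}.

\emph{Step 1. The conjugacy equation.}
Suppose that $x,N(x)\in T$. Replacing $x$ by $N(x)$ shifts the sequences $c$ and $u^j$ by one step.
By Lemma \ref{lem-shadow}(c), it shifts all the orbits \eqref{def}. Hence
$\cH(N(x))=z_1=F(\cH(x))$.

\emph{Step 2. Injectivity.}
Suppose that $\cH(x)=\cH(\hat x)$, and mark the sequences belonging to $\hat x$ with a hat. The orbits
$z$ and $\hat z$ coincide, so \eqref{sum} gives
\begin{equation}\label{diff}
(z^s-\hat z^s)+(z^u-c)-(\hat z^u-\hat c)=\hat w^0-w^0\in Y_0 .
\end{equation}
For $n\le0$, \eqref{diff} and \eqref{decay} show that $z^s_n-\hat z^s_n=O(e^{2\eps n})$. For $n\ge0$,
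\eqref{decay} and \eqref{lipg} show that
\begin{equation}\label{forward}
z^s_n-\hat z^s_n=c_n-\hat c_n+O(e^{-3\eps n})=O(e^{\eps n}).
\end{equation}
Since $r_0=2\eps$, we get $z^s-\hat z^s\in Y_0$, and so $z^s=\hat z^s$ by Lemma \ref{lem-shadow}(b).
Now \eqref{forward} says that $c_n-\hat c_n=O(e^{-3\eps n})$ as $n\to+\infty$, whereas
$\|c_n-\hat c_n\|\ge e^{-\eps n}\|x_c-\hat x_c\|$ by \eqref{lipg}. Hence $x_c=\hat x_c$ and $c=\hat c$.
Then \eqref{diff} reduces to $z^u-\hat z^u\in Y_0$, so that $z^u=\hat z^u$ as well.

Assume that $x_u\ne\hat x_u$, and let $j>0$ be the least index with $x_j\ne\hat x_j$. By construction,
$u^i=\hat u^i$ and $w^i=\hat w^i$ for $0<i<j$. So \eqref{sum} and $z^u=\hat z^u$ give
\[
u^j-\hat u^j=\hat w^j-w^j+\sum_{i>j}(\hat u^i-u^i+\hat w^i-w^i).
\]
Let $n\to-\infty$. The $n$-th term of the right-hand side is $O(e^{(\mu_j+2\eps)n})$, by \eqref{u},
\eqref{w} and the inequality $\mu_i\ge\mu_j+4\eps$ for $i>j$. By \eqref{u} and linearity, the $n$-th
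term of the left-hand side has norm at least $\frac12\|x_j-\hat x_j\|e^{(\mu_j+\eps)n}$. This is a
contradiction, so $x_u=\hat x_u$. The same argument for $z^s$, with the greatest $j<0$ such that
$x_j\ne\hat x_j$ and with $n\to+\infty$, shows that $x_s=\hat x_s$.

Brouwer's theorem on invariance of domain (\cite{Bro}) states that a continuous injection of an open
subset of $\R^d$ into $\R^d$ is a homeomorphism onto an open set. It therefore applies to $\cH$.

\emph{Step 3. The expansion.}
Since $\Delta(x_c)$ is the identity on $X_c$, we have $c_0+\sum_{j\ne0}u^j_0=\Delta(x_c)x$. Evaluating
\eqref{sum} at time $0$ and using \eqref{w}, we obtain
\[
\|\cH(x)-\Delta(x_c)x\|\le C\|x_{su}\|^{1+\beta},\qquad\forall x\in T.
\]
In particular, $\cH$ fixes $X_c$ pointwise. For $\tilde x_c\in X_c$,
\[
\Delta(x_c)x-\tilde x_c-\Delta(\tilde x_c)(x-\tilde x_c)=\big(\Delta(x_c)-\Delta(\tilde x_c)\big)x_{su}.
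\]
The map $\Delta$ is bounded and $\alpha$-H\"older, hence $\beta$-H\"older, and both $\|x_{su}\|$ and
$\|x_c-\tilde x_c\|$ are at most $\|x-\tilde x_c\|$. Consequently $y:=\cH(x)$ satisfies
\begin{equation}\label{plus}
\|y-\tilde x_c-\Delta(\tilde x_c)(x-\tilde x_c)\|\le C_0\|x-\tilde x_c\|^{1+\beta}
\end{equation}
with a constant $C_0$. This is \eqref{expansion} for $\cH$.

Choose an open ball $U\subset T$ about $0$ so small that $C_0(\operatorname{diam}U)^\beta\le1/4$ and
that the cut-off $\chi$ equals $1$ on $U\cup\cH(U)$. For $x,\tilde x_c\in U$, \eqref{plus} and
\eqref{cocycle-bd} give $\|y-\tilde x_c\|\ge\frac14\|x-\tilde x_c\|$. Applying
$\Delta(\tilde x_c)^{-1}$, whose norm is at most $2$, to the vector in \eqref{plus}, we get
\[
\|x-\tilde x_c-\Delta(\tilde x_c)^{-1}(y-\tilde x_c)\|\le32\,C_0\|y-\tilde x_c\|^{1+\beta}.
\]
This is \eqref{expansion} for $\cH^{-1}$.
\end{proof}

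\section{Proofs of the lemmas}\label{sec-lem}

Both proofs use the following consequence of the Neumann series.
\begin{itemize}
\item[(N)] Let $P$ and $Q$ be invertible bounded operators on a Banach space. If
$\|P^{-1}\|\,\|Q\|\le e^{-\eps}$ or $\|Q^{-1}\|\,\|P\|\le e^{-\eps}$, then $P-Q$ is invertible and
$\|(P-Q)^{-1}\|\le\max\{\|P^{-1}\|,\|Q^{-1}\|\}/(1-e^{-\eps})$.
\end{itemize}
In this section, $C$ denotes constants independent of $\delta$.

\begin{proof}[Proof of Lemma {\rm\ref{lem-cocycle}}]
Let $\mathcal{B}$ be the Banach space of maps $q:X_c\to\mathrm{End}(\R^d)$ such that
$|q|_\alpha<\infty$, $q(0)=0$, and $q(\xi)\pi_c=0$ for all $\xi$. Write $q=\qd+\qo$, where
$\qd:=\sum_j\pi_jq\pi_j$ is the block-diagonal part. We look for
\[
\Delta=id+\qo,\qquad A_j(\cdot)=A_j+\qd|_{X_j}.
\]
The relations \eqref{cocycle} then read
$(A+Df)(\pi_{su}+\qo)=(id+\qo\circ g)(A\pi_{su}+\qd)$ on $X_c$. Equivalently, $Lq=R(q)$, where
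$L,R:\mathcal{B}\to\mathcal{B}$ are defined by
\[
Lq:=A\qo-(\qo\circ g)A-\qd,\qquad R(q):=(\qo\circ g)\,\qd-Df\cdot(\pi_{su}+\qo).
\]
The operator $L$ acts on each block $\pi_iq\pi_j$ separately. For $i=j$ it is $-id$. For $i\ne j$ it is
$P-Q$, where $Pq:=A_iq$ and $Qq:=(q\circ g)A_j$. By \eqref{norm} and \eqref{lipg},
\[
\|P^{\pm1}\|\le e^{\pm\mu_i+\eps},\qquad\|Q^{\pm1}\|\le e^{\pm\mu_j+2\eps}.
\]
As $|\mu_i-\mu_j|\ge4\eps$, (N) shows that $L$ is invertible and $\|L^{-1}\|\le C$.

The norm $|\cdot|_\alpha$ is submultiplicative. Hence, on the ball $|q|_\alpha\le\sqrt\delta$, the map
$R$ is bounded by $C\delta$ and has Lipschitz constant at most $C\sqrt\delta$. For small $\delta$,
$L^{-1}R$ is therefore a contraction of this ball into itself. Its fixed point gives \eqref{cocycle}.
It also gives \eqref{cocycle-bd} for small $\delta$, because $|q|_\alpha\le\sqrt\delta$ and the
inequalities \eqref{norm} are strict.
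\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem-shadow}}]
Define $L:Y_j\to Y_j$ by $(Lw)_n:=w_{n+1}-Aw_n$. On sequences with values in $X_i$ we have $L=P-A_i$,
where the shift $P$ satisfies $\|P^{\pm1}\|=e^{\pm r_j}$. As $|r_j-\mu_i|\ge2\eps$, \eqref{norm} and
(N) show that $L$ is invertible. For $w\in Y_j$, the sequence $y+w$ is an orbit if and only if
\[
w=L^{-1}\big[E(y)+\big(f(y_n+w_n)-f(y_n)\big)_{n\in\mathbb{Z}}\big].
\]
If $\delta\|L^{-1}\|\le1/2$, the right-hand side is a contraction of $Y_j$ with constant $1/2$. Its
unique fixed point satisfies $\|w\|_j\le2\|L^{-1}\|\,\|E(y)\|_j$. This proves (a).

Statement (b) is the uniqueness in (a) when $y$ is an orbit. Since $Y_j$ is invariant under the shift,
uniqueness also shows that $S_j$ commutes with the shift.

Finally, let $y^\nu\to y$ termwise as $\nu\to\infty$, with $\|E(y^\nu)\|_j$ bounded. By (a), the
corrections $S_j(y^\nu)-y^\nu$ are bounded in $Y_j$. By a diagonal argument, each of their subsequences
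has a further subsequence which converges termwise to some $w\in Y_j$. Then $y+w$ is an orbit, so
$y+w=S_j(y)$ by uniqueness. Hence $S_j(y^\nu)\to S_j(y)$ termwise, which proves (c).
\end{proof}

\end{document}
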